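\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\newenvironment{Proof}{\begin{trivlist}\item[]{\bf Proof. }}{\hspace*{\fill}$\blacksquare$\end{trivlist}}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cD}{{\cal D}}

\begin{document}

\title{\bf Nonlinear Schr\"odinger lattices in any dimension:\\ Uniqueness of the stable real soliton}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study solitons of the cubic discrete nonlinear Schr\"odinger (NLS) equation on $\Z^d$ with an arbitrary finite set $S$ of excited nodes. For coupling $\epsilon\le 1/(20d)$, we prove that a real soliton is spectrally stable if and only if it has the largest $\ell^4$ norm among all real and complex solitons on $S$. Up to sign, at most one of the $2^{|S|}$ real solitons has this property, and a stable soliton, possibly complex, always exists. No non-degeneracy is assumed. For $d=1$ this gives the anti-phase rule of Pelinovsky, Kevrekidis and Frantzeskakis, with a threshold independent of $S$. For $d\ge2$, a large random set carries no stable real soliton with high probability. For infinite sets, the intensity profile of a stable real solution is unique if $d\le2$ and need not be unique if $d\ge3$.
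\end{abstract}

\section{Introduction}

Arrays of optical waveguides, photonic lattices and condensates in deep periodic potentials are described by the discrete NLS equation \cite{K09},
\begin{equation}\label{dNLS}
i\dot u_n+\epsilon\left[(Au)_n-2d\,u_n\right]+|u_n|^2u_n=0,\qquad n\in\Z^d .
\end{equation}
Here $\epsilon>0$, $(Au)_n=\sum_{|m-n|=1}u_m$, and $|n|$ is the $\ell^1$ norm. In the anti-continuum limit $\epsilon\to0$, one may excite any set $S$ of $N$ nodes with any signs, and each of these $2^N$ patterns continues to a real soliton \cite{MA94,ABK04}. The question is which of them are stable.

Pelinovsky, Kevrekidis and Frantzeskakis \cite{PKF1} answered it for $d=1$. If $\epsilon$ is below a threshold that depends on $S$, the number of unstable eigenvalues equals the number of consecutive excited nodes that are in phase. Thus only the alternating pattern is stable. Their proof counts sign changes by Sturm's theorem. Analogous one-dimensional results hold for Klein--Gordon chains \cite{KK09,PS12} and for well-separated pulses at fixed coupling \cite{PKS20}.

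For $d\ge2$, Sturm's theorem is not available and the interactions of the excited nodes can be frustrated. The results known to us treat particular sets, such as square contours \cite{PKF2}, small cubic configurations \cite{LPK08} and states with a few peaks \cite{Kal06}, or they require a non-degenerate leading-order matrix \cite{ACSA03,AMS01}. Degeneracies are common, and they have been resolved case by case with higher-order expansions \cite{PKF2,LPK08}.

We obtain a classification for every $d$ and every finite $S$, in an explicit range of $\epsilon$ that does not depend on $S$ (Theorem \ref{main}). The alternating rule is replaced by a variational rule: a real soliton is stable exactly when it maximizes the $\ell^4$ norm among the solitons on $S$. Up to sign there is at most one such real soliton.

Some of the ideas have earlier sources. The relation between stability and extrema of a reduced energy goes back to \cite{A97,AMS01}. Lemmas \ref{lower}--\ref{upper} are versions, with explicit constants, of standard index arguments \cite{G88,J88,KKS04}. For a phase energy $\sum w_{nm}\cos(\theta_n-\theta_m)$ with fixed weights, Burer, Monteiro and Zhang \cite{BMZ02} showed that a local extremum with all phases in $\{0,\pi\}$ is a global one. In the lattice problem the weights depend on the soliton itself, and different patterns may tie at leading order. The main new steps are an exact comparison inequality for solitons (Lemma \ref{compare}) and the exclusion of ties (Lemma \ref{modulus}).

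Section 2 constructs the solitons, and Section 3 proves the stability theorem. Section 4 identifies the stable pattern from the geometry of $S$ and exhibits sets that have none. Infinite sets are treated in Section 5, and Section 6 is a summary.

\section{Existence of discrete solitons on a given set}

After the frequency is scaled out, standing waves have the form $u_n=\phi_ne^{i(1-2d\epsilon)t}$, where
\begin{equation}\label{diff}
(1-|\phi_n|^2)\phi_n=\epsilon(A\phi)_n,\qquad n\in\Z^d .
\end{equation}
A {\em soliton} is a non-zero solution in $\ell^2(\Z^d,\C)$, so that vortices are included. For a bounded solution we put
$$
\rho_n=|\phi_n|^2,\qquad S=\{n:|\phi_n|>1/2\},\qquad T=\Z^d\setminus S,
$$
and we call $\phi$ a solution {\em on $S$}. For a soliton, $N=|S|$ is finite. We assume throughout that
$$
\eta:=2d\epsilon\le 1/4 .
$$
The norm of $\epsilon A$ on $\ell^2$ and on $\ell^\infty$ is $\eta$. Unless stated otherwise, constants depend only on $d$.

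\begin{Proposition}\label{exist}
(i) Every bounded solution of (\ref{diff}) satisfies
\begin{equation}\label{box}
\tfrac45<|\phi_n|<\tfrac98\ \ \mbox{on }S,\qquad |\phi_n|<\tfrac13\ \ \mbox{on }T .
\end{equation}
If $\eta\le\frac1{10}$, then $\frac78\le\rho_n\le\frac{11}{10}$ on $S$ and $\rho_n\le\frac1{81}$ on $T$.

(ii) For every set $S$ and every $\sigma\in\{\pm1\}^S$ there is exactly one bounded real solution on $S$ with signs $\sigma$. It lies in $\ell^2$ if $S$ is finite. If $\sigma$ is extended by zero, then $\|\phi-\sigma\|_\infty=O(\epsilon)$.
\end{Proposition}

\begin{Proof}
Equation (\ref{diff}) gives $\|\phi\|_\infty^2\le1+\eta<(9/8)^2$. Hence $r=|\phi_n|$ satisfies $|r-r^3|\le\eta\sqrt{1+\eta}<9/32$. The concave function $r-r^3$ exceeds $9/32$ at $r=1/3$ and at $r=4/5$, which proves (\ref{box}). If $\eta\le1/10$, then $|r-r^3|<0.105$, and this value is exceeded at $r=1/9$ and at $r=\sqrt{7/8}$.

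On each of the intervals $[-\frac13,\frac13]$ and $\pm[\frac45,\frac98]$, the derivative of $r-r^3$ has modulus at least $2/3$, and the range of $r-r^3$ contains $[-\frac9{32},\frac9{32}]$. Let $g_n$ be the inverse branch with $g_n(0)=\sigma_n$. Then (\ref{diff}) reads $\phi_n=g_n(\epsilon(A\phi)_n)$. This map is a contraction with constant $3/8$ on the product of the intervals in $\ell^\infty$, and also on its intersection with $\ell^2$ if $S$ is finite.
\end{Proof}

We identify $\C$ with $\R^2$. Solitons are critical points of the action
$$
\Lambda(u)=(u,(1-\epsilon A)u)-\tfrac12\|u\|_4^4,
$$
and they satisfy $\Lambda(\phi)=\frac12\|\phi\|_4^4$. The Hessian of $\Lambda$ at $\phi$ is $2\cH$, where
$$
(\cH v)_n=(\cL_-v)_n-2\phi_n\,{\rm Re}(\bar\phi_nv_n),\qquad
\cL_-=1-\rho-\epsilon A .
$$
For real $\phi$ we have $\cH={\rm diag}(\cL_+,\cL_-)$ with $\cL_+=1-3\rho-\epsilon A$. The bounds (\ref{box}) give the following estimates for the diagonal blocks:
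\begin{equation}\label{blocks}
\cH_{TT}\ge\tfrac5{12},\qquad (\cL_-)_{TT}\ge\tfrac{23}{36},\qquad (\cL_+)_{SS}\le-\tfrac23 .
\end{equation}
For $\cB\in\{\cH,\cL_+,\cL_-\}$, let $\widehat\cB=\cB_{SS}-\cB_{ST}\cB_{TT}^{-1}\cB_{TS}$ be the Schur complement. The map $f\mapsto(f_S,(\cB f)_T)$ is an isomorphism, and
\begin{equation}\label{schur}
(f,\cB f)=(f_S,\widehat\cB f_S)+\big((\cB f)_T,\cB_{TT}^{-1}(\cB f)_T\big).
\end{equation}
We write $\cK=\widehat\cL_-$. For real $\phi$ we have $\widehat\cH={\rm diag}(\widehat\cL_+,\cK)$, and $\widehat\cL_+\le-2/3$.

A soliton is called {\em maximal} if no real or complex soliton on the same set has a larger $\ell^4$ norm.

\begin{Lemma}\label{maximal}
Every finite non-empty set $S$ carries a maximal soliton. Every maximal soliton satisfies $\widehat\cH\le0$.
\end{Lemma}

\begin{Proof}
Let $D=\{a\in\C^S:\frac45\le|a_n|\le\frac98\}$ and $B=\{b\in\ell^2(T,\C):|b_n|\le\frac13\}$. For $u=(a,b)\in D\times B$, the derivative of $\Lambda$ with respect to $r=|u_n|$ differs from $2(r-r^3)$ by at most $2\cdot\frac9{32}$. It is therefore positive at $r=\frac13$ and $r=\frac45$, and negative at $r=\frac98$.

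The first bound in (\ref{blocks}) holds on all of $D\times B$. Hence $\Lambda(a,\cdot)$ is uniformly convex on $B$ and has a unique minimizer $b(a)$. By the sign of the radial derivative, $|b_n(a)|<1/3$ for all $n$. Since $b_n(a)\to0$, the point $b(a)$ is interior to $B$. By the Implicit Function Theorem, $b(a)$ is smooth in $a$, and $F(a)=\Lambda(a,b(a))$ has gradient $\partial_a\Lambda$ and Hessian $2\widehat\cH$.

The function $F$ attains its maximum on the compact set $D$. The signs of the radial derivative exclude the boundary of $D$. So every maximizer $a$ gives a soliton $(a,b(a))$ on $S$ with $\widehat\cH\le0$.

Conversely, any soliton $\psi$ on $S$ lies in $D\times B$, and $\psi_T=b(\psi_S)$ by convexity. Thus $F(\psi_S)=\frac12\|\psi\|_4^4$, and the maximal solitons are exactly the maximizers of $F$.
\end{Proof}

The next lemma shows that a real soliton is determined by its intensity. Some argument is needed, because solutions on a lattice may vanish on large sets.

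\begin{Lemma}\label{modulus}
If $\phi$ and $\psi$ are real solitons with $\phi_n^2=\psi_n^2$ for all $n$, then $\psi=\pm\phi$.
\end{Lemma}

\begin{Proof}
The sequences $\phi+\psi$ and $\phi-\psi$ lie in the kernel of the same operator $\cL_-$, and their product vanishes identically. It suffices to show that two non-zero elements of this kernel cannot have disjoint supports. Let $\cL_-f=0$ with $0\ne f\in\ell^2$. In this proof, constants may depend on $f$, $\phi$ and $\epsilon$. We write $n=(j,y)\in\Z\times\Z^{d-1}$. If $d=1$, the variables $y$, $q$ and $\xi$ below are absent.

{\em Step 1: decay.} Put $\nu=2\epsilon$ and $h_n=\nu^{|j|}e^{-|y|}$. Since $\epsilon\le1/(8d)$,
$$
\epsilon Ah\le\left(\tfrac12+2\epsilon^2+2(d-1)\epsilon\cosh1\right)h\le0.92\,h .
$$
Outside a finite set $\Gamma$ we have $\rho\le0.08$. Choose $C$ so that $w=|f|-Ch\le0$ on $\Gamma$. Outside $\Gamma$ we have $(1-\rho)w\le\epsilon Aw$, and $w$ tends to zero at infinity. Since $0.92>\eta$, $w$ has no positive maximum. Thus $|f|\le Ch$. The same bound holds for $\phi$, and so $|\rho f|\le Ch^3$.

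{\em Step 2: the leading term.} Take the Fourier transform in $y$, with dual variable $q\in[-\pi,\pi]^{d-1}$, and denote it by a tilde. Then
$$
\tilde f(j+1,q)+\tilde f(j-1,q)-b(q)\tilde f(j,q)=-\epsilon^{-1}\widetilde{\rho f}(j,q),\qquad
b(q)=\epsilon^{-1}-2\sum_{i=1}^{d-1}\cos q_i .
$$
Here $2<b(q)\le 5/(4\epsilon)-2$. Define $\mu(q)\in(0,1)$ by $\mu+\mu^{-1}=b$. Then $\mu>4\epsilon/5$, whereas $\nu^3\le\epsilon/8$. The unique bounded solution of the recurrence is
$$
\tilde f(j,q)=\frac{1}{\epsilon(\mu^{-1}-\mu)}\sum_{l\in\Z}\mu^{|j-l|}\,\widetilde{\rho f}(l,q).
$$
Hence, uniformly in $q$ as $j\to+\infty$,
\begin{equation}\label{asym}
\tilde f(j,q)=\alpha(q)\mu(q)^j+O(\nu^{3j}),\qquad
\alpha(q)=\frac{1}{\epsilon(\mu^{-1}-\mu)}\sum_{l\in\Z}\mu^{-l}\,\widetilde{\rho f}(l,q).
\end{equation}
By Step 1, the last series converges uniformly in a complex neighborhood of the real torus. So $\alpha$ is analytic.

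{\em Step 3: $\alpha\not\equiv0$.} We use a backward iteration, as in \cite{LM17}. Let $M_j$ be the larger of the $\ell^2$ norms of $f(j,\cdot)$ and $f(j+1,\cdot)$. For large $j$ we have $\rho\le\epsilon$, and the equation $\cL_-f=0$ gives
$$
M_{j-1}\le(\max b+2)M_j\le\frac{5}{4\epsilon}M_j .
$$
If $\alpha\equiv0$, then $M_j=O((\epsilon/8)^j)$. Iterating the inequality shows that $M_j=0$ for large $j$. The recurrence then gives $f=0$, a contradiction.

{\em Step 4: Laplace's method.} Let $\Pi\ne0$ be the lowest homogeneous term in the Taylor series of $\alpha$ at $q=0$, and let $s$ be its degree. For some $\beta,c>0$ we have
$$
\mu(q)=\mu(0)e^{-\beta|q|_2^2+O(|q|_2^4)},\qquad \mu(q)\le\mu(0)e^{-c|q|_2^2}\ \ \mbox{on }[-\pi,\pi]^{d-1}.
$$
Invert the Fourier transform in (\ref{asym}) and rescale $q$ by $j^{-1/2}$. For each $\xi\in\R^{d-1}$, dominated convergence gives
$$
\lim_{j\to\infty}\frac{j^{(d-1+s)/2}}{\mu(0)^j}\,f\big(j,\lfloor\sqrt j\,\xi\rfloor\big)
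=\frac1{(2\pi)^{d-1}}\int_{\R^{d-1}}\Pi(q)\,e^{-\beta|q|_2^2+iq\cdot\xi}\,dq .
$$
The limit is a Gaussian times a non-zero polynomial in $\xi$. Given two non-zero elements of the kernel, choose $\xi$ at which neither polynomial vanishes. Both elements are then non-zero at $(j,\lfloor\sqrt j\,\xi\rfloor)$ for large $j$.
\end{Proof}

\section{Stability and maximality of discrete solitons}

Substituting $u=e^{i(1-2d\epsilon)t}(\phi+v)$ into (\ref{dNLS}) and linearizing, we obtain
$$
\dot v=\cJ\cH v,\qquad \cJ=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
$$
The solution $\phi$ is {\em spectrally stable} if the spectrum of $\cJ\cH$ in $\ell^2(\Z^d,\C^2)$ is purely imaginary. This spectrum is symmetric about the imaginary axis, because $\cJ\cH$ is similar to $-(\cJ\cH)^*$. For real $\phi$, the eigenvalue problem is
\begin{equation}\label{LL}
\cL_+u=-\lambda w,\qquad \cL_-w=\lambda u .
\end{equation}
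For a real soliton, let $k(\phi)$ be the number of positive eigenvalues of the $N$-by-$N$ matrix $\cK$.

\begin{Lemma}\label{lower}
For a real soliton, the problem (\ref{LL}) has at least $k(\phi)$ real positive eigenvalues, counted with geometric multiplicity.
\end{Lemma}

\begin{Proof}
Write $k=k(\phi)$. By (\ref{schur}), $\cL_+$ is invertible and has exactly $N$ negative eigenvalues, while $\cL_-$ has exactly $N-k$ non-positive eigenvalues. Both operators are compact perturbations of $1-\epsilon A\ge3/4$. So for $s\ge0$ the essential spectrum of $\cL_-+s\cL_+^{-1}$ lies in $[3/4,\infty)$.

The min--max values $\tau_1(s)\le\tau_2(s)\le\dots$ of this operator are continuous in $s$. For $N-k<j\le N$ we have $\tau_j(0)>0$, and $\tau_j(s)<0$ for large $s$. Hence $\tau_j(s_j)=0$ for some $s_j>0$. A null vector $w$ gives a solution of (\ref{LL}) with $\lambda=\sqrt{s_j}$ and $u=-\lambda\cL_+^{-1}w$. If several $s_j$ coincide, the kernel has at least the corresponding dimension.
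\end{Proof}

\begin{Lemma}\label{split}
Let $\eta\le1/10$ and let $\phi$ be a bounded solution. The circle $|\lambda|=3/4$ lies in the resolvent set of $\cJ\cH$. Let $P$ be the Riesz projection for its interior, $Y={\rm Ran}\,P$ and $Z=\ker P$. Then:

(i) $Y$ and $Z$ are orthogonal with respect to the form of $\cH$;

(ii) this form is uniformly positive on $Z$, and the spectrum of $\cJ\cH$ on $Z$ is purely imaginary;

(iii) $\|P-1_S\|=O(\epsilon)$, and $\dim Y=2N$ if $S$ is finite.
\end{Lemma}

\begin{Proof}
Let $\cH_0$ be block-diagonal, with the blocks $-2\phi_n\phi_n^T$ on $S$ and the identity on $T$. By Proposition \ref{exist},
$$
\|\cH-\cH_0\|\le\tfrac1{10}+\tfrac18=0.225,\qquad \|\cH-\cH_0\|=O(\epsilon).
$$
Put $\cH_t=\cH_0+t(\cH-\cH_0)$ for $0\le t\le1$, so that $\cJ\cH_t-\lambda=\cJ(\cH_t+\lambda\cJ)$.

Let $|\lambda|=3/4$. On $T$, the singular values of the blocks of $\cH_0+\lambda\cJ$ are $|1\pm i\lambda|\ge1/4$. On $S$, a rotation brings the block to the form $\left(\begin{smallmatrix}-2\rho_n&\lambda\\-\lambda&0\end{smallmatrix}\right)$. Its singular values are $\sqrt{\rho_n^2+|\lambda|^2}\pm\rho_n$, and they exceed $0.23$ because $\rho_n\le1.1$. Hence $\cJ\cH_t-\lambda$ is invertible for all $t$. The Riesz projections $P_t$ are continuous in norm, and $P_0=1_S$. This and the resolvent identity prove (iii).

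The identity $\cH_t(\cJ\cH_t)=-(\cJ\cH_t)^*\cH_t$ and the symmetry of the circle give $\cH_tP_t=P_t^*\cH_t$. This proves (i).

Consider the self-adjoint operators
$$
G_t=P_t^*P_t+(1-P_t)^*\cH_t(1-P_t).
$$
Suppose that $G_tf_j\to0$ for a bounded sequence $f_j$. Applying $P_t^*$ gives $P_tf_j\to0$. Applying $(1-P_t)^*$ gives $\cH_t(1-P_t)f_j\to0$. Since $\cJ\cH_t$ is invertible on $\ker P_t$, we get $(1-P_t)f_j\to0$. So $G_t$ is invertible for all $t$. As $G_0=1$, the operator $G_1$ is uniformly positive. Thus $(f,\cH f)$ defines an equivalent inner product on $Z$. The operator $\cJ\cH$ is skew-adjoint in this inner product, which proves (ii).
\end{Proof}

\begin{Lemma}\label{upper}
Let $\eta\le1/10$ and let $\phi$ be a real or complex soliton. Let $\kappa$ be the number of positive eigenvalues of $\widehat\cH$. The spectrum of $\cJ\cH$ in ${\rm Re}\,\lambda>0$ consists of eigenvalues of total algebraic multiplicity at most $\kappa$.
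\end{Lemma}

\begin{Proof}
By (\ref{schur}), the largest dimension of a subspace on which $\cH\le0$ is $2N-\kappa$. By Lemma \ref{split}, $Y$ contains such a subspace $Y_0$, which we take to be the non-positive spectral subspace of the form of $\cH$ on $Y$.

Let $U\subset Y$ be the sum of the generalized eigenspaces with ${\rm Re}\,\lambda>0$. The flow $e^{t\cJ\cH}$ preserves the form, and it tends to zero on $U$ as $t\to-\infty$. So the form vanishes on $U$.

If $\dim U>\kappa$, there is a non-zero $f\in U\cap Y_0$. Since $(f,\cH f)=0$ and $f\in Y_0$, the vector $\cH f$ is orthogonal to $Y$. It is also orthogonal to $Z$, so $\cH f=0$. This is impossible, because $\cJ\cH$ is injective on $U$.
\end{Proof}

For a real soliton, the condition $\cK\le0$ concerns only its own linearization. It nevertheless gives a comparison with every other soliton on the same set.

\begin{Lemma}\label{compare}
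Let $\phi$ be a real soliton on $S$ with $\cK\le0$. Then every real or complex soliton $\psi$ on $S$ satisfies
\begin{equation}\label{key}
\|\phi\|_4^4-\|\psi\|_4^4\ \ge\ \frac{15}{23}\sum_{n\in\Z^d}\left(\phi_n^2-|\psi_n|^2\right)^2 .
\end{equation}
\end{Lemma}

\begin{Proof}
Put $\delta=\phi^2-|\psi|^2$, and let $\cL_-$ be the operator built from $\phi$. Since $\psi$ solves (\ref{diff}), we have $\cL_-\psi=-\delta\psi$. Apply (\ref{schur}) with $f=\psi$. Using $\cK\le0$, (\ref{blocks}), and $|\psi_n|<1/3$ on $T$, we obtain
$$
-\sum_n\delta_n|\psi_n|^2\le\frac{36}{23}\sum_{n\in T}\delta_n^2|\psi_n|^2\le\frac4{23}\sum_n\delta_n^2 .
$$
The claim follows from the identity $\phi^4-|\psi|^4=\delta^2+2\delta|\psi|^2$.
\end{Proof}

We can now state the main result.

\begin{Theorem}\label{main}
Let $d\ge1$, and let $S\subset\Z^d$ be any finite non-empty set.

(i) Let $0<\epsilon\le1/(8d)$. Up to sign, at most one of the $2^N$ real solitons on $S$ is maximal. Every other real soliton on $S$ has a real positive eigenvalue. In particular, at most one pair $\pm\phi$ of real solitons on $S$ is spectrally stable.

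(ii) Let $0<\epsilon\le1/(20d)$. Every maximal soliton is spectrally stable, so $S$ always carries a stable soliton. A real soliton is spectrally stable if and only if it is maximal. It has exactly $k(\phi)$ unstable eigenvalues, and they are all real.
\end{Theorem}

\begin{Proof}
By Lemmas \ref{maximal} and \ref{compare}, a real soliton is maximal if and only if $\cK\le0$. If it is not maximal, then $k(\phi)\ge1$, and Lemma \ref{lower} gives a real positive eigenvalue. If $\phi$ and $\psi$ are both real and maximal, the left side of (\ref{key}) vanishes. Then $\phi^2=\psi^2$, and $\psi=\pm\phi$ by Lemma \ref{modulus}. This proves (i).

A maximal soliton has $\kappa=0$ by Lemma \ref{maximal}, so it is stable by Lemma \ref{upper}. For a real soliton we have $\kappa=k(\phi)$, so the bounds of Lemmas \ref{lower} and \ref{upper} coincide.
\end{Proof}

The equivalence in (ii) does not extend to complex solitons. The four-node vortex cell is stable according to \cite{PKF2}. It has $\rho_n=1+O(\epsilon^2)$ on $S$, whereas the alternating soliton on the same cell has $\rho_n=1+2\epsilon+O(\epsilon^2)$.

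\section{Stable and unstable solitons on particular sets}

From now on $\epsilon\le1/(20d)$ and $\phi$ is real. We expand $(\cL_-)_{TT}^{-1}$ in a Neumann series, which converges in $\ell^2$ and in $\ell^\infty$. For distinct $n,m\in S$ this gives $\cK_{nm}=-W_{nm}$, where
\begin{equation}\label{walk}
W_{nm}=\sum_\gamma\epsilon^{|\gamma|}\prod_{x}(1-\rho_x)^{-1},\qquad 0\le W_{nm}\le2\left(\tfrac98\eta\right)^{|n-m|}.
\end{equation}
The sum is over lattice walks $\gamma$ from $n$ to $m$ whose interior nodes $x$ lie in $T$, and $|\gamma|$ is the length of the walk. Since $\cL_-\phi=0$, we have $\cK\phi_S=0$. Setting $w_n=c_n\phi_n$ with $c$ real and finitely supported in $S$, we obtain the exact formula
\begin{equation}\label{form}
(w,\cK w)=\sum_{\{n,m\}\subset S}W_{nm}\,\phi_n\phi_m\,(c_n-c_m)^2 .
\end{equation}
It holds for infinite $S$ as well.

If $d=1$, then $W_{nm}>0$ exactly when $n$ and $m$ are consecutive in $S$. The form (\ref{form}) is then diagonal in the consecutive differences of $c$, and $k(\phi)$ is the number of consecutive in-phase pairs. Thus the stability criterion and the count of unstable eigenvalues in \cite{PKF1} hold for all $S$ at once when $\epsilon\le1/20$.

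For general $d$ and finite $S$, we separate the interactions by distance. Let $B(n)=|n|!/\prod_i|n_i|!$ be the number of shortest lattice paths from $0$ to $n$. For $\ell\ge1$, define
\begin{align*}
E_\ell&=\{c\in\R^S:\ c_n=c_m\mbox{ whenever }|n-m|<\ell\},\\
Q_\ell(c)&=\sum_{\{n,m\}\subset S,\ |n-m|=\ell}B(n-m)\,\sigma_n\sigma_m\,(c_n-c_m)^2 .
\end{align*}
The form $Q_\ell$ has integer coefficients and is well defined on $E_\ell/E_{\ell+1}$. Let $p_\ell$ and $z_\ell$ be the numbers of its positive and zero eigenvalues on this quotient.

\begin{Proposition}\label{levels}
Fix a finite set $S$ and signs $\sigma$. For all sufficiently small $\epsilon$,
$$
\sum_\ell p_\ell\le k(\phi)\le\sum_\ell(p_\ell+z_\ell).
$$
In particular, if every $Q_\ell$ is negative definite on $E_\ell/E_{\ell+1}$, then $\pm\sigma$ are the only stable sign patterns on $S$.
\end{Proposition}

\begin{Proof}
In this proof, constants depend on $S$. Choose complements $E_\ell=F_\ell\oplus E_{\ell+1}$. Then $\R^S$ is the direct sum of the $F_\ell$ and the constants, and (\ref{form}) does not change if a constant is added to $c$. Substitute $c=\sum_\ell\epsilon^{-\ell/2}c^{(\ell)}$ with $c^{(\ell)}\in F_\ell$. For a pair at distance $j$, the terms with $\ell>j$ cancel in $c_n-c_m$, so that
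$$
\epsilon^{j/2}(c_n-c_m)=c^{(j)}_n-c^{(j)}_m+O(\sqrt\epsilon).
$$
By (\ref{walk}), $\epsilon^{-j}W_{nm}$ tends to the number of shortest paths from $n$ to $m$ with interior in $T$. This number equals $B(n-m)$ unless some shortest path has an interior node in $S$, and in that case $c^{(j)}_n=c^{(j)}_m$. Hence (\ref{form}) converges to $\sum_\ell Q_\ell(c^{(\ell)})$. The bounds follow from the continuity of eigenvalues, and the last statement follows from Theorem \ref{main}.
\end{Proof}

On a fixed connected set, the {\em staggered} pattern $\sigma_n=(-1)^{|n|}$ is therefore the stable one for small $\epsilon$. Under a convexity condition this holds uniformly in $S$. Let $\cD_S(c)$ be the sum of $(c_n-c_m)^2$ over the lattice edges contained in $S$.

\begin{Proposition}\label{convex}
There is $\epsilon_1(d)>0$ with the following property. Suppose that any two nodes of a finite set $S$ are joined by a shortest lattice path inside $S$. For $\epsilon\le\epsilon_1$, the staggered soliton satisfies $(w,\cK w)\le-\frac\epsilon2\cD_S(c)$. Up to sign, it is the only stable real soliton on $S$.
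\end{Proposition}

\begin{Proof}
Neighboring nodes have $W_{nm}\ge\epsilon$, so they contribute at most $-\frac{16}{25}\epsilon\cD_S(c)$ to (\ref{form}). For a pair at distance $\ell\ge2$, bound $(c_n-c_m)^2$ by $\ell$ times the sum of the squared differences along a shortest path in $S$. Each edge is used by at most $(2\ell+1)^{2d}$ such pairs. By (\ref{walk}), all these pairs together contribute $O(\epsilon^2)\cD_S(c)$.
\end{Proof}

It is remarked in \cite[Section 6]{PKF1} that the one-dimensional conclusions carry over to open contours in the plane. Two examples show that this requires restrictions on the contour.

\medskip\noindent{\bf A long contour.} Let $S=\{(j,\pm1):0\le j\le R\}\cup\{(0,0)\}$, with staggered signs. Take $c=\pm1$ on the two arms and $c=0$ at the origin. Every pair at distance two contributes a non-negative term to (\ref{form}), and each pair $(j,1),(j,-1)$ with $j\ge1$ contributes at least $2\epsilon^2$. Neighbors contribute $O(\epsilon)$, and the remaining pairs contribute $O(R\epsilon^3)$. So for every small $\epsilon$, the alternating soliton on this contour is unstable once $R\ge C/\epsilon$.

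\medskip\noindent{\bf A zigzag.} Let $S_*=\{(0,0),(1,1),(2,0),(3,1)\}$, regarded as a subset of $\Z^d$ with $d\ge2$. It consists of every second node of an open contour. Number its nodes in the order given, and put
$$
(a_1,a_2,a_3)=(\sigma_1\sigma_2,\sigma_2\sigma_3,\sigma_3\sigma_4),\qquad (x,y,z)=(c_2-c_1,c_3-c_2,c_4-c_3).
$$
Then $E_2=\R^4$ and
$$
Q_2=2a_1x^2+2a_2y^2+2a_3z^2+a_1a_2(x+y)^2+a_2a_3(y+z)^2 .
$$
This form takes a positive value for every sign pattern:
\begin{itemize}
\item if $a_1=1$, then $Q_2(1,0,0)\ge1$, and the case $a_3=1$ is symmetric;
\item if $a_1=a_2=a_3=-1$, then $Q_2(1,1,1)=2$;
\item if $a_1=a_3=-1$ and $a_2=1$, then $Q_2(-1,3,-1)=6$.
\end{itemize}
So for small $\epsilon$ no real soliton on $S_*$ is stable. The stable soliton provided by Theorem \ref{main} has phase differences other than $0$ and $\pi$. This situation is typical of large sets.

\begin{Corollary}\label{random}
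Let $d\ge2$ and $0<p<1$, and let $\epsilon$ be below a threshold depending only on $d$. Let $S$ contain each node of a cube of side $R$ independently with probability $p$. There is $c_0=c_0(d,p)>0$ such that, with probability tending to one as $R\to\infty$, every real soliton on $S$ has at least $c_0R^d$ unstable eigenvalues.
\end{Corollary}

\begin{Proof}
Suppose that $S$ contains $M$ translates of $S_*$, each at distance at least three from the rest of $S$. For $c$ supported on these translates, (\ref{walk}) and (\ref{form}) give
$$
(w,\cK w)=\epsilon^2\sum_{\rm translates}Q_2(c)+O(\epsilon^3)\|c\|^2,
$$
uniformly in $S$ and $\sigma$. Each of the finitely many possible forms $Q_2$ has a positive direction. Hence $k(\phi)\ge M$ for small $\epsilon$ and all $\sigma$.

Now pack the cube with disjoint cubes of side $8$. Each of them contains such a translate, and no other node of $S$, with a fixed positive probability. These events are independent, and the law of large numbers completes the proof.
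\end{Proof}

\section{Solutions with infinitely many excited nodes}

We now allow $S$ to be infinite, and consider the bounded real solutions of Proposition \ref{exist}. Lemma \ref{modulus} fails in this setting. For example, the sequence on $\Z^2$ that equals $(-1)^j$ at $(j,j)$ and vanishes elsewhere solves (\ref{diff}). Two distant translates of it can be added with either relative sign. We therefore ask whether the intensity of a stable solution is unique.

\begin{Lemma}\label{infinite}
For $\epsilon$ below a threshold depending only on $d$, a bounded real solution is spectrally stable if and only if $\cK\le0$ on $\ell^2(S)$.
\end{Lemma}

\begin{Proof}
The operator $\cJ\cH$ anticommutes with ${\rm diag}(1,-1)$. Hence $P={\rm diag}(P_+,P_-)$ in Lemma \ref{split}, and $Y=Y_+\oplus Y_-$ with $Y_\pm={\rm Ran}\,P_\pm$. The operator $\cL_+=-2\cdot1_S+1_T+O(\epsilon)$ is invertible, and it maps $Y_+$ onto $Y_-$. So the two blocks of $(\cJ\cH)^2={\rm diag}(-\cL_-\cL_+,-\cL_+\cL_-)$ on $Y$ are similar.

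Since $P_-=1_S+O(\epsilon)$, the form $-(w,\cL_+^{-1}w)$ is an equivalent inner product on $Y_-$. In this inner product, $-\cL_+\cL_-$ is self-adjoint with quadratic form $(w,\cL_-w)$. Thus stability is equivalent to $\cL_-\le0$ on $Y_-$.

Let $G=\{f\in\ell^2:(\cL_-f)_T=0\}$. The projection onto $G$ along $\ell^2(T)$ is also $1_S+O(\epsilon)$. Therefore the maps $1_S:Y_-\to\ell^2(S)$ and $P_-:G\to Y_-$ are onto. By (\ref{schur}) and Lemma \ref{split},
$$
(f_S,\cK f_S)\le(f,\cL_-f),\qquad (P_-f,\cL_-P_-f)\le(f,\cL_-f),
$$
with equality in the first relation for $f\in G$. Taking $f\in Y_-$ and then $f\in G$ shows that $\cL_-\le0$ on $Y_-$ if and only if $\cK\le0$.
\end{Proof}

Write $\cD=\cD_{\Z^d}$. We use the classical dichotomy between recurrence and transience \cite[Chapter 2]{LP16}: the infimum of $\cD(\chi)$ over finitely supported $\chi$ with $\chi_0=1$ is zero if $d\le2$ and positive if $d\ge3$. The cut-off argument below follows the Liouville theorem of \cite{BCN97}.

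\begin{Theorem}\label{dichotomy}
There is $\epsilon_2(d)>0$ such that the following holds for $0<\epsilon\le\epsilon_2$.

(i) If $d\le2$, any two spectrally stable bounded real solutions $\phi$, $\psi$ on the same set, finite or infinite, satisfy $\phi^2\equiv\psi^2$.

(ii) If $d\ge3$, there is an infinite set that carries two spectrally stable bounded real solutions with $\phi^2\not\equiv\psi^2$.
\end{Theorem}

\begin{Proof}
(i) Let $\delta=\phi^2-\psi^2$, let $\cL_-$ be built from $\phi$, and let $\chi$ be real and finitely supported. Then
$$
\cL_-(\chi\psi)=-\delta\chi\psi+r,\qquad r_n=\epsilon\sum_{|m-n|=1}(\chi_n-\chi_m)\psi_m .
$$
Both $\|r\|^2$ and $(\chi\psi,r)=\epsilon\sum_{\rm edges}\psi_n\psi_m(\chi_n-\chi_m)^2$ are $O(\cD(\chi))$. By Lemma \ref{infinite}, $\cK\le0$. Apply (\ref{schur}) to $f=\chi\psi$, and use $(a+b)^2\le\frac32a^2+3b^2$. As in Lemma \ref{compare}, we get
$$
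-\sum_n\delta_n\chi_n^2\psi_n^2\le\frac6{23}\sum_n\delta_n^2\chi_n^2+C\cD(\chi).
$$
Exchanging $\phi$ and $\psi$ and adding the two inequalities gives $\sum_n\delta_n^2\chi_n^2\le C'\cD(\chi)$. For $d\le2$ this forces $\delta\equiv0$.

(ii) Let $S=S_+\cup S_-$, where $S_\pm=\{n:\pm n_i\ge1\mbox{ for all }i\}$. Take $\sigma_n=(-1)^{|n|}$ on $S_+$, and extend it to $S_-$ as an even or as an odd function of $n$. Let $c$ be finitely supported, and put $\cD_*=\cD_{S_+}(c)+\cD_{S_-}(c)$.

By the proof of Proposition \ref{convex}, pairs within one orthant contribute at most $-\frac\epsilon2\cD_*$ to (\ref{form}). Pairs in different orthants have $|n-m|=|n|+|m|\ge2d$, so by (\ref{walk}) they contribute $O(\epsilon^{2d})\|c\|_\infty^2$ in total. Extending $c$ from each orthant to $\Z^d$ by reflections and using transience, we obtain $\|c\|_\infty^2\le C\cD_*$. Hence $\cK\le0$ for small $\epsilon$, and both solutions are stable by Lemma \ref{infinite}.

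By the uniqueness in Proposition \ref{exist}, one solution is even and the other is odd. The odd one vanishes at the origin. For the even one, expand $\phi_T=\epsilon(\cL_-)_{TT}^{-1}A_{TS}\phi_S$ in walks. There are $d!$ shortest walks from the origin to each of the corners $\pm(1,\dots,1)$, so $\phi_0=2\,d!\,(-\epsilon)^d(1+O(\epsilon))\ne0$.
\end{Proof}

\section{Summary}

In one dimension, every finite set of excited nodes carries exactly one stable real soliton up to sign. In general dimension this statement splits into two. Every finite set carries at most one stable real soliton up to sign, and it carries at least one stable soliton if complex phases are allowed. Both facts come from maximizing the $\ell^4$ norm, and they hold for $\epsilon\le1/(20d)$ whatever the size and shape of the set. For $d\ge2$, stable real solitons are exceptional among large random sets. For infinite sets, uniqueness of the stable intensity holds exactly in dimensions one and two.

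In Sections 2 and 3, only Lemma \ref{modulus} uses the geometry of $\Z^d$. Theorem \ref{main} therefore holds for equation (\ref{diff}) on any infinite graph with degrees at most $\Delta$, with $2d$ replaced by $\Delta$ and with uniqueness up to sign replaced by uniqueness of the intensity.

We have not optimized the constants, and we have not classified the stable complex solitons that are not maximal. All the results concern spectral stability, which does not rule out slow nonlinear instabilities caused by modes of negative energy \cite{KPS15}.

\begin{thebibliography}{99}

\bibitem{K09} P.G. Kevrekidis, {\em The Discrete Nonlinear Schr\"odinger Equation} (Springer, Berlin, 2009).

\bibitem{MA94} R.S. MacKay and S. Aubry, Proof of existence of breathers for time-reversible or Hamiltonian networks of weakly coupled oscillators, Nonlinearity {\bf 7} (1994) 1623--1643.

\bibitem{ABK04} G.L. Alfimov, V.A. Brazhnyi, and V.V. Konotop, On classification of intrinsic localized modes for the discrete nonlinear Schr\"odinger equation, Physica D {\bf 194} (2004) 127--150.

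\bibitem{PKF1} D.E. Pelinovsky, P.G. Kevrekidis, and D.J. Frantzeskakis, Nonlinear Schr\"odinger lattices I: Stability of discrete solitons, arXiv:nlin/0410005; Physica D {\bf 212} (2005) 1--19.

\bibitem{KK09} V. Koukouloyannis and P.G. Kevrekidis, On the stability of multibreathers in Klein--Gordon chains, Nonlinearity {\bf 22} (2009) 2269--2285.

\bibitem{PS12} D. Pelinovsky and A. Sakovich, Multi-site breathers in Klein--Gordon lattices: stability, resonances, and bifurcations, Nonlinearity {\bf 25} (2012) 3423--3451.

\bibitem{PKS20} R. Parker, P.G. Kevrekidis, and B. Sandstede, Existence and spectral stability of multi-pulses in discrete Hamiltonian lattice systems, Physica D {\bf 408} (2020) 132414.

\bibitem{PKF2} D.E. Pelinovsky, P.G. Kevrekidis, and D.J. Frantzeskakis, Nonlinear Schr\"odinger lattices II: Persistence and stability of discrete vortices, arXiv:nlin/0411016; Physica D {\bf 212} (2005) 20--53.

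\bibitem{LPK08} M. Lukas, D. Pelinovsky, and P.G. Kevrekidis, Lyapunov--Schmidt reduction algorithm for three-dimensional discrete vortices, Physica D {\bf 237} (2008) 339--350.

\bibitem{Kal06} G. Kalosakas, Multi-peaked localized states of DNLS in one and two dimensions, Physica D {\bf 216} (2006) 44--61.

\bibitem{ACSA03} J.F.R. Archilla, J. Cuevas, B. S\'anchez-Rey, and A. Alvarez, Demonstration of the stability or instability of multibreathers at low coupling, Physica D {\bf 180} (2003) 235--255.

\bibitem{AMS01} T. Ahn, R.S. MacKay, and J.-A. Sepulchre, Dynamics of relative phases: generalised multibreathers, Nonlinear Dynamics {\bf 25} (2001) 157--182.

\bibitem{A97} S. Aubry, Breathers in nonlinear lattices: existence, linear stability and quantization, Physica D {\bf 103} (1997) 201--250.

\bibitem{G88} M. Grillakis, Linearized instability for nonlinear Schr\"odinger and Klein--Gordon equations, Comm. Pure Appl. Math. {\bf 41} (1988) 747--774.

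\bibitem{J88} C.K.R.T. Jones, Instability of standing waves for non-linear Schr\"odinger-type equations, Ergodic Theory Dynam. Systems {\bf 8*} (1988) 119--138.

\bibitem{KKS04} T. Kapitula, P.G. Kevrekidis, and B. Sandstede, Counting eigenvalues via the Krein signature in infinite-dimensional Hamiltonian systems, Physica D {\bf 195} (2004) 263--282.

\bibitem{BMZ02} S. Burer, R.D.C. Monteiro, and Y. Zhang, Rank-two relaxation heuristics for MAX-CUT and other binary quadratic programs, SIAM J. Optim. {\bf 12} (2002) 503--521.

\bibitem{LM17} Yu. Lyubarskii and E. Malinnikova, Sharp uniqueness results for discrete evolutions, arXiv:1702.03437.

\bibitem{LP16} R. Lyons and Y. Peres, {\em Probability on Trees and Networks} (Cambridge University Press, 2016).

\bibitem{BCN97} H. Berestycki, L. Caffarelli, and L. Nirenberg, Further qualitative properties for elliptic equations in unbounded domains, Ann. Scuola Norm. Sup. Pisa Cl. Sci. {\bf 25} (1997) 69--94.

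\bibitem{KPS15} P.G. Kevrekidis, D.E. Pelinovsky, and A. Saxena, When linear stability does not exclude nonlinear instability, Phys. Rev. Lett. {\bf 114} (2015) 214101.

\end{thebibliography}
\end{document}
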